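# A short proof of the Duyckaerts–Negro trichotomy for the cubic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duyckaerts and Negro found a two-parameter family of solutions of the focusing cubic wave equation on $\mathbb R^{1+3}$ in which scattering and blow-up are separated by two smooth decreasing curves of global solutions with unbounded critical norm. We give a short, self-contained proof of their theorem. The curves come from a Sturm comparison and the implicit function theorem. The divergence of the norms comes from Fatou's lemma.

## 1. Introduction

For $(X,Y)\in\mathbb R^2$, consider
$$
\partial_t^2u-\Delta u=u^3,\qquad u(0,x)=\frac{2X}{1+|x|^2},\qquad \partial_tu(0,x)=\frac{4Y}{(1+|x|^2)^2},\qquad x\in\mathbb R^3. \tag{1}
$$
Write $\mathbf u=(u,\partial_tu)$ and $\mathcal H^\nu=\dot H^\nu\times\dot H^{\nu-1}$. There is a unique maximal solution with $\mathbf u$ continuous in $\mathcal H^{1/2}$ and $u\in L^4_{t,\mathrm{loc}}L^4_x$ [LS]. Let $t_+$ be its forward lifespan.

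**Theorem.** *There is a smooth function $\beta:\mathbb R\to\mathbb R$ with $\beta'<0$ and*
$$
\lim_{X\to\pm\infty}\beta(X)=\mp\infty,\qquad \beta(X)>-\beta(-X), \tag{2}
$$
*such that each $(X,Y)$ falls into exactly one of the following cases.*

- **Blow-up.** *If $Y>\beta(X)$ or $Y<-\beta(-X)$, then $t_+<\infty$ and $\|u(t)\|_{\dot H^\nu}\to\infty$ as $t\uparrow t_+$, for every $\nu\ge0$. In particular $\|\mathbf u(t)\|_{\mathcal H^\nu}\to\infty$ for every $\nu\ge\frac12$.*
- **Scattering.** *If $-\beta(-X)<Y<\beta(X)$, then $t_+=\infty$, and there is a smooth solution of $\partial_t^2v=\Delta v$ with $\|\mathbf u(t)-\mathbf v(t)\|_{\mathcal H^\nu}=O(t^{-2/3})$ as $t\to\infty$, for every $\nu\ge\frac12$.*
- **Threshold.** *If $Y=\beta(X)$ or $Y=-\beta(-X)$, then $t_+=\infty$ and $\|\mathbf u(t)\|_{\mathcal H^{1/2}}\to\infty$ as $t\to\infty$.*

### Previous results

This is Theorem 1 of Duyckaerts and Negro [DN], slightly strengthened. There, $\beta$ is stated to be strictly decreasing, blow-up is stated for $\nu\ge\frac12$, and scattering is stated for $\nu=\frac12$ without a rate. Earlier, the threshold behaviour was observed numerically by Bizoń and Zenginoğlu [BZ], and non-scattering solutions with data on a hyperboloid were constructed by Donninger and Zenginoğlu [DZ]. I know of no proof of the theorem other than the one in [DN].

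We keep the basic idea of [DN]: the Penrose transform reduces (1) to the Duffing equation, and the three cases correspond to a Duffing lifespan $T<\pi$, $T>\pi$ or $T=\pi$. Formula (5) and the solutions $\sqrt2/\sin(\tau-s)$ used below also appear there. No result of [DN] is assumed.

### What is new

1. **The curve.** In [DN, §§2.1–2.2], the phase plane is divided by energy and signs, and $T$ is expressed through two different elliptic integrals. Two critical constants are located, and $\beta$ is glued from two auxiliary curves. Here one positivity argument gives $\partial_YT<0$, and this produces the whole smooth curve at once (§2).

2. **The norms.** In [DN, §§3.1, 3.2, 3.4, 4.3], the norms are shown to diverge through pointwise expansions in several regions, $L^p$ asymptotics and a Fourier computation. Here each divergence follows from one pointwise limit and Fatou's lemma. Scattering needs only Sobolev's inequality and Duhamel's formula (§3). The longer computations of [DN] also give growth rates, which are separate theorems there and are not reproved here.

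3. **The slope.** In [DN, end of §2.2], the monotonicity of $\beta$ is deduced from the assertion that the lifespan integral is monotone in each of $X$ and $Y$. This assertion fails for $-1<X<0$, as the final remark shows. An elementary inequality closes the gap (§4).

## 2. The threshold curve

Let $U$ solve
$$
U''+U=U^3,\qquad U(0)=X,\quad U'(0)=Y, \tag{3}
$$
with forward lifespan $T=T(X,Y)\in(0,\infty]$. Conservation of energy reads
$$
2U'^2=U^4-2U^2+h,\qquad h=2Y^2+2X^2-X^4. \tag{4}
$$
If $Y>0$ and $h>1$, then $U'$ stays above a positive constant. Hence $U\to+\infty$, at time
$$
T=\sqrt2\int_X^\infty(v^4-2v^2+h)^{-1/2}\,dv. \tag{5}
$$

Let $B_\pm$ be the set of data for which $T<\infty$ and $U(s)\to\pm\infty$ as $s\uparrow T$. By symmetry, $B_-=-B_+$.

**Lemma 1.** *The sets $B_\pm$ are open, their union is $\{T<\infty\}$, and $T$ is smooth on them. For data in $B_+$:*

*(a) $(T-s)U(s)\to\sqrt2$ as $s\uparrow T$;*

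*(b) if $\partial\in\{\partial_X,\partial_Y\}$ and $\liminf_{s\uparrow T}\partial U(s)>0$, then $\partial T<0$.*

*Proof.* If $T<\infty$, then $|U|+|U'|\to\infty$, so $|U|\to\infty$ by (4). By symmetry assume $U\to+\infty$, and choose $s_1<T$ with $U>0$ on $[s_1,T)$. On this interval $W=\sqrt2/U$ satisfies
$$
W'^2=1-W^2+\tfrac h4W^4,\qquad W''+W=\tfrac h2W^3.
$$
The first equation gives $(W,W')\to(0,-1)$. The second therefore continues $W$ through $T$, with a simple zero there.

By smooth dependence and the implicit function theorem, the first zero of $W$ after $s_1$ persists for nearby $(X,Y)$ and is a smooth function of the data. This zero is the blow-up time of $U$. So $B_+$ is open and $T$ is smooth on it.

For all these data we have
$$
U(s)=\frac{\sqrt2}{w(T-s,h)}\qquad(s_1\le s<T),
$$
where $w(\cdot,h)$ solves $w''+w=\frac h2w^3$ with $w(0)=0$ and $w'(0)=1$. Since $w''(0)=0$ for every $h$, we have $w(\tau,h)=\tau+O(\tau^3)$ and $\partial_hw(\tau,h)=O(\tau^3)$. This gives (a), and also
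$$
\partial U(s)=-U'(s)\,\partial T+O(T-s).
$$
As $U'>0$ near $T$, (b) follows. ∎

**Proposition 2.** *There is a smooth function $\beta$ satisfying (2) such that $T<\pi$, $T>\pi$ and $T=\pi$, respectively, in the three regions of the Theorem. The graph of $\beta$ lies in $B_+$, and $\partial_YT<0$ on it.*

*Proof.* Put $K_\pm=B_\pm\cap\{T\le\pi\}$. These sets are disjoint, and $K_-=-K_+$. They are closed, because $K_\pm=\{T\le\pi\}\setminus B_\mp$ and $\{T>\pi\}$ is open by continuous dependence.

The main point is that
$$
\partial_YT<0\quad\text{on }K_+. \tag{6}
$$
Indeed, $Z=\partial_YU$ solves $Z''+Z=3U^2Z$ with $Z(0)=0$ and $Z'(0)=1$, so
$$
Z(s)=\sin s+3\int_0^s\sin(s-\sigma)\,U(\sigma)^2Z(\sigma)\,d\sigma.
$$
At a first zero of $Z$ in $(0,T)\subset(0,\pi)$, the right side would be positive. Hence $Z>0$ on $(0,T)$. Fatou's lemma in the same formula gives $\liminf_{s\uparrow T}Z(s)>0$, and Lemma 1(b) gives (6).

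Fix $X$ and consider the closed set $I=\{Y:(X,Y)\in K_+\}$. By (5), $T\to0$ as $Y\to+\infty$, so $I$ contains all large $Y$. By symmetry $(X,Y)\in K_-$ for all very negative $Y$, so $I$ is bounded below. By (6) and the openness of $B_+$, the set $I$ contains a right neighbourhood of each of its points. Therefore $I=[\beta(X),\infty)$ for some real number $\beta(X)$, and
$$
K_+=\{Y\ge\beta(X)\},\qquad K_-=\{Y\le-\beta(-X)\}.
$$
Since these sets are disjoint, $\beta(X)>-\beta(-X)$. Between them, $T>\pi$.

We have $T(X,\beta(X))=\pi$, since otherwise $\beta(X)$ would be interior to $I$. By (6), $T<\pi$ for $Y>\beta(X)$. Thus the graph of $\beta$ is exactly $B_+\cap\{T=\pi\}$, and $\beta$ is smooth by (6) and the implicit function theorem. The statements on $K_-$ follow by symmetry.

Finally, for $0<\tau<\pi$ the function $\sqrt2/\sin(\tau-s)$ solves the Duffing equation and blows up at $\tau$. Hence
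$$
\beta\Big(\frac{\sqrt2}{\sin\tau}\Big)\le\frac{\sqrt2\cos\tau}{\sin^2\tau}.
$$
Letting $\tau\uparrow\pi$ gives $\beta(+\infty)=-\infty$. Then $\beta(X)>-\beta(-X)$ gives $\beta(-\infty)=+\infty$. ∎

## 3. The three behaviours

### The solution

For $t\ge0$ and $r=|x|$, define $\rho>0$ and $s\in[0,\pi)$ by
$$
A+it=\rho e^{is},\qquad A=\tfrac12(1+r^2-t^2).
$$
Since $2(A+it)=(1+i(t+r))(1+i(t-r))$, we have
$$
2\rho=\langle t+r\rangle\langle t-r\rangle,\qquad\text{where }\langle y\rangle=\sqrt{1+y^2}.
$$
For $t>0$ we have $\cot s=A/t$. So $s$ decreases strictly in $r$, starting from $2\arctan t$ at $r=0$.

Put $t_*=\tan(T/2)$ if $T<\pi$, and $t_*=\infty$ otherwise. Then
$$
u(t,x)=F(A,t):=\frac{U(s)}{\rho} \tag{7}
$$
is smooth on $[0,t_*)\times\mathbb R^3$ and has the initial data in (1). With subscripts denoting partial derivatives of $F$, the chain rule and $t^2-r^2=1-2A$ give
$$
(\partial_t^2-\Delta)u=F_{11}+F_{22}-2\,(AF_{11}+tF_{12}+2F_1).
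$$
The bracket vanishes by Euler's identity, because $F_1$ is homogeneous of degree $-2$. In polar coordinates, $F_{11}+F_{22}=\rho^{-3}(U''+U)=u^3$. So (7) solves (1).

Each $\partial_x^\alpha u$ is a linear combination of terms $x^\gamma\partial_1^kF$ with $|\gamma|\le k$. Also $r\le2\rho$ and $\partial_tu=F_2-tF_1$. By homogeneity, on any region $\{s\le s_1\}$ with $s_1<T$,
$$
|\partial_x^\alpha u|\le C_\alpha\,\rho^{-1},\qquad |\partial_x^\alpha\partial_tu|\le C_\alpha\langle t\rangle\rho^{-2}. \tag{8}
$$
The Sobolev embedding $L^{3/2}\subset\dot H^{-1/2}$ gives
$$
L^{3/2}\cap H^k\subset\dot H^{\nu-1}\qquad(\tfrac12\le\nu\le k+1). \tag{9}
$$
On bounded time intervals $\rho\ge c\langle r\rangle^2$. So (8), (9) and dominated convergence show that $\mathbf u\in C([0,t_*);\mathcal H^\nu)$ for all $\nu\ge\frac12$, and $u\in C([0,t_*);L^4)$. By uniqueness, (7) is the solution in the Theorem, and $t_+\ge t_*$.

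### Blow-up: $T<\pi$

By Lemma 1(a), $G(s)=U(s)\sin(T-s)$ is bounded on $[0,T)$ and tends to $\pm\sqrt2$ at $T$. We have
$$
u=\frac{G(s)}{A\sin T-t\cos T}=\frac{G(s)}{m(t)+\frac12r^2\sin T},
$$
where $m(t)$ is the value of $\rho\sin(T-s)$ at $r=0$. Thus $m>0$ on $[0,t_*)$ and $m(t_*)=0$.

As $t\uparrow t_*$, the function $u(t,x)$ converges for each $x\neq0$. Near the origin the modulus of the limit is comparable to $|x|^{-2}$, which is not square integrable there. By Fatou's lemma, $\|u(t)\|_{L^2}\to\infty$.

On the other hand, $|u(t,x)|\le C|x|^{-2}$ uniformly in $t$, and $|x|^{-2}\in L^1+L^2$. So $\hat u(t)$ is bounded in $L^\infty+L^2$, hence in $L^2(\{|\xi|\le1\})$. For every $\nu\ge0$, it follows that
$$
\|u(t)\|_{\dot H^\nu}^2\ge c\int_{|\xi|>1}|\hat u(t,\xi)|^2\,d\xi\longrightarrow\infty.
$$
In particular $t_+=t_*<\infty$.

### Scattering: $T>\pi$

Now $t_+=\infty$, and (8) holds for all $t\ge0$. Hence $|\partial_x^\alpha(u^3)|\le C_\alpha\rho^{-3}$. For $p\ge1$,
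$$
\int_{\mathbb R^3}\rho^{-3p}\,dx\le C\int_0^\infty\langle t+r\rangle^{2-3p}\langle t-r\rangle^{-3p}\,dr\le C\langle t\rangle^{2-3p}.
$$
Taking $p=\frac32$ and $p=2$ and using (9), we get $\|u(t)^3\|_{\dot H^{\nu-1}}\le C_\nu\langle t\rangle^{-5/3}$ for all $\nu\ge\frac12$.

The free wave group $S(t)$ is unitary on each $\mathcal H^\nu$. By Duhamel's formula,
$$
\mathbf v(t)=\mathbf u(t)+\int_t^\infty S(t-\tau)\big(0,u(\tau)^3\big)\,d\tau
$$
is a free wave, and $\|\mathbf u(t)-\mathbf v(t)\|_{\mathcal H^\nu}=O(t^{-2/3})$. It is smooth because it lies in $\mathcal H^\nu$ for every $\nu\ge\frac12$.

### Threshold: $T=\pi$

Again $t_+=\infty$. The rescaled function $f_t(y)=t\,u(t,ty)$ has the same $\dot H^{1/2}$ norm as $u(t)$. By (7),
$$
f_t(y)=U(s)\sin s,\qquad \cot s=\frac{1+t^2(|y|^2-1)}{2t}.
$$
As $t\to\infty$, we have $s\to\pi$ if $|y|<1$, and $s\to0$ if $|y|>1$. By Lemma 1(a), $f_t\to\pm\sqrt2\,\mathbf 1_{\{|y|<1\}}$ almost everywhere.

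For $f\in H^{1/2}(\mathbb R^3)$, one has $\|f\|_{\dot H^{1/2}}^2=c\iint|f(y)-f(z)|^2|y-z|^{-4}\,dy\,dz$ with an absolute constant $c>0$ [DPV, Proposition 3.4]. Fatou's lemma gives
$$
\liminf_{t\to\infty}\|u(t)\|_{\dot H^{1/2}}^2\ge2c\int_{|y|<1}\int_{|z|>1}\frac{dz\,dy}{|y-z|^4}=\infty.
$$
The integral diverges because the inner integral is at least a constant times $(1-|y|)^{-1}$. To see this, restrict $z$ to the exterior ball of radius $1-|y|$ tangent to the unit sphere at $y/|y|$.

Together with Proposition 2, this proves every assertion of the Theorem except $\beta'<0$.

## 4. The slope of the curve

Since $\beta'=-\partial_XT/\partial_YT$, we must show that $\partial_XT<0$ on the graph of $\beta$. Fix a point of this graph.

Suppose first that $U\ge1$ on $[0,\pi)$. Then $Z=\partial_XU$ solves $Z''=(3U^2-1)Z$ with $Z(0)=1$ and $Z'(0)=0$. Hence $Z\ge1$, and Lemma 1(b) applies.

Otherwise $U$ takes a value below $1$ and later crosses the level $1$. It does so with nonzero speed, since $1$ is an equilibrium. By (4), $h>1$ and $U'>0$ throughout. So $X<1$, and (5) holds near $(X,Y)$. Write
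$$
b=\sqrt h>1,\qquad Q(v)=v^4-2v^2+b^2.
$$
Differentiating (5), with $\partial_Xh=4(X-X^3)$, gives
$$
-\frac{\partial_XT}{\sqrt2}=Q(X)^{-1/2}+2(X-X^3)\int_X^\infty Q^{-3/2}. \tag{10}
$$
This is positive if $X\le-1$ or $0\le X<1$. The next lemma, with $a=-X$, covers the remaining range.

**Lemma 3.** *Let $0<a<1<b$. If $\sqrt2\int_{-a}^\infty Q^{-1/2}=\pi$, then*
$$
2(a-a^3)\int_{-a}^\infty Q^{-3/2}<Q(a)^{-1/2}.
$$

*Proof.* We use the classical Cauchy–Schlömilch substitution $z=v-b/v$, which maps $(0,\infty)$ onto $\mathbb R$. It gives
$$
Q=v^2(z^2+2b-2),\qquad \frac{dv}{v}=\frac{dz}{\sqrt{z^2+4b}}.
$$

*Step 1: the hypothesis forces $b>b_0:=(5+2a)/4$.* Setting $z=\sqrt{12b/7}\,\tan\theta$, we find
$$
\sqrt2\int_0^\infty Q^{-1/2}=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt D},\qquad D=\Big(\tfrac{6b}7\sin^2\theta+(b-1)\cos^2\theta\Big)\Big(\sin^2\theta+\tfrac73\cos^2\theta\Big).
$$
The mean of $D$ is $\frac{11}7b-1$. If $b\le b_0$, this mean is at most $\frac{27+22a}{28}$, which is less than $(1+\frac a3)^2$ because $28a^2-30a+9>0$. Jensen's inequality and the bound $Q\le b^2$ on $[-a,0]$ would then give
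$$
\sqrt2\int_{-a}^\infty Q^{-1/2}\ge\frac{3\pi}{3+a}+\frac{4\sqrt2\,a}{5+2a}>\pi.
$$
The last inequality holds because $4\sqrt2\,\frac{3+a}{5+2a}\ge\frac{16\sqrt2}7>\pi$. This contradicts the hypothesis.

*Step 2: reduction to an algebraic inequality.* Let $J(b)=\int_0^\infty Q^{-1}$. Averaging with its image under $v\mapsto b/v$ gives
$$
J=\frac1{2b}\int_{\mathbb R}\frac{dz}{z^2+2b-2}=\frac{\pi}{2b\sqrt{2b-2}}.
$$
Also $\int_0^\infty Q^{-2}=-J'/(2b)$. By Cauchy–Schwarz and $8(3b-2)\le9b^2$,
$$
\int_0^\infty Q^{-3/2}\le\Big(-\frac{JJ'}{2b}\Big)^{1/2}=\frac{\pi\sqrt{8(3b-2)}}{16\,b^2(b-1)}\le\frac{3\pi}{16\,b(b-1)}.
$$
Next, $(vQ^{-1/2})'=(b^2-v^4)Q^{-3/2}$, so $\int_{-a}^0Q^{-3/2}\le aQ(a)^{-1/2}/(b^2-a^4)$. Therefore
$$
Q(a)^{-1/2}-2(a-a^3)\int_{-a}^0Q^{-3/2}\ge\frac{\sqrt{Q(a)}}{b^2-a^4}\ge\frac{\sqrt{Q(a)}}{b^2}.
$$
It now suffices to prove
$$
\frac{3\pi}8\,(a-a^3)\,\frac b{b-1}<\sqrt{a^4-2a^2+b^2}. \tag{11}
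$$

*Step 3: proof of (11).* The left side decreases in $b$ and the right side increases, so by Step 1 we may take $b=b_0$. With $d=(a-\frac12)^2$, expanding gives
$$
(a-a^3)\frac{b_0}{b_0-1}=\frac98-d\,\frac{4a^2+14a+9}{4a+2}\le\frac98(1-d),
$$
$$
a^4-2a^2+b_0^2=\frac{29}{16}+d\,(a^2+a-1)\ge\frac{29}{16}(1-d)^2.
$$
Thus (11) follows from $\frac{27\pi}{64}<\frac43<\frac{\sqrt{29}}4$. ∎

Hence $\beta'<0$ everywhere, and the Theorem is proved.

**Remark.** The hypothesis on the lifespan in Lemma 3 cannot be dropped. Fix $X\in(-1,0)$ and let $Y\downarrow(1-X^2)/\sqrt2$, so that $b\downarrow1$. Then $\int_X^\infty Q^{-3/2}\to\infty$, while $Q(X)$ has a positive limit. By (10), $\partial_XT>0$ at $(X,Y)$ for $Y$ near this value, whereas $\partial_XT<0$ at $(-X,Y)$. So the lifespan is not monotone in $X$, and its level curves $\{T=\tau\}$ are not all decreasing. This is why the sign of $\beta'$ needs a quantitative estimate.
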